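\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.} #2\par\noindent}
\newcommand{\prob}[3]{\par\medskip\noindent{\bf #1}\\[2pt]
\begin{tabular}{@{}lp{13cm}}INSTANCE:&#2\\ QUERY:&#3\end{tabular}\par\medskip}

\begin{document}
\begin{center}
{\Large\bf On Approximability of Isoperimetric Problems on Trees}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Daneshgar and Javadi (2010) showed that three of the four $k$-way isoperimetric parameters of a weighted tree are $NP$-hard to compute, and approximated them within factors $O(k)$. We approximate all of them within a factor $1+\eps$, with exactly $k$ parts, for arbitrary weights and with $k$ in the input. The algorithms work on all connected graphs of bounded tree-width. We also determine the best kind of approximation scheme that each parameter admits. The mean isoperimetric number has an FPTAS. The mean normalized cut has an EPTAS, but no FPTAS unless $P=NP$. The max normalized cut has a PTAS, but no EPTAS unless $FPT=W[1]$. Both lower bounds hold for unweighted trees. Moreover, both normalized cuts of an $n$-vertex weighted tree can be computed exactly with $n^{O(k)}$ operations. This algorithm and the first lower bound answer two questions of Daneshgar and Javadi.

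\medskip
\noindent{\footnotesize{\bf Key words:} normalized cut, isoperimetric number, approximation scheme, tree-width, weighted trees.}

\noindent{\footnotesize{\bf Subject classification:} 05C85, 68Q25, 68W25.}
\end{abstract}

\section{Introduction}
A discrete isoperimetric problem asks for sets of vertices whose boundaries are small in comparison with their weights. The case of two sets leads to the Cheeger constant \cite{MOH}, and the case of many sets is a standard model of clustering \cite{SM}. On trees the complexity of these problems is sensitive to the exact formulation. In this article we show that the four usual formulations have four different degrees of approximability.

A {\it weighted graph} $G=(V,E,\omega,c)$ is a connected simple graph on $n$ vertices with positive integer weights $\omega$ on the vertices and $c$ on the edges, written in binary. For a nonempty set $A\subseteq V$, let $\omega(A)$ be its weight, let $c(A)$ be the total weight of the edges leaving $A$, and put $\phi(A):=c(A)/\omega(A)$. A {\it $k$-subpartition} is a family of $k$ nonempty disjoint subsets of $V$. It is a {\it $k$-partition} if it covers $V$.

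\begin{defin}
For $2\le k\le n$, the max and mean {\it isoperimetric numbers} of $G$ are
\[\iota^M_k(G):=\min_{\{A_i\}_1^k}\ \max_i\phi(A_i),\qquad
\iota^m_k(G):=\min_{\{A_i\}_1^k}\ \frac1k\sum_{i=1}^k\phi(A_i),\]
where $\{A_i\}_1^k$ runs over the $k$-subpartitions. The same minima over the $k$-partitions are the max and mean {\it normalized cuts} $\tilde\iota^M_k(G)$ and $\tilde\iota^m_k(G)$. The four decision problems are called IPP$^M$, IPP$^m$, NCP$^M$ and NCP$^m$, respectively.
\end{defin}

All four parameters lie in $[1/\omega(V),c(E)]$. The following results are known for trees.

\begin{alphthm}\label{A}\ \\
{\rm(i) \cite{DJ}} For weighted trees, {\rm IPP}$^M$ is solvable in linear time, and the other three problems are $NP$-complete. The parameters $\iota^m_k$, $\tilde\iota^m_k$ and $\tilde\iota^M_k$ can be approximated in polynomial time within factors $k+\eps$, $2k-2+\eps$ and $k-1+\eps$, respectively.\\
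{\rm(ii) \cite{DJS}} The parameter $\iota^M_k$ of a weighted tree can be computed in polynomial time.\\
{\rm(iii) \cite{ADF}} For trees with polynomially bounded vertex weights, one can compute $\iota^m_k$, and approximate $\tilde\iota^m_k$ within a factor $2$, in polynomial time.
\end{alphthm}

We know of no earlier constant factor approximation for $\tilde\iota^M_k$ on trees. Javadi and Ashkboos \cite{JA} solve the variant in which all parts must be connected. For general graphs, Louis and Makarychev \cite{LM} obtain the factor $O_\eps(\sqrt{\log n\log k})$ with $(1-\eps)k$ parts. Javadi and Nikabadi \cite{JN} give an exact polynomial algorithm for fixed $k$ on unweighted graphs of bounded tree-width.

Write $|I|$ for the length of the input. An algorithm with approximation factor $1+\eps$ is a PTAS if it runs in polynomial time for every fixed $\eps$. It is an EPTAS if its running time is $f(\eps)|I|^{O(1)}$ for a computable $f$, and an FPTAS if its running time is $(|I|/\eps)^{O(1)}$. Our main result is the following.

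\begin{thm}\label{MAIN}
Fix a bound on the tree-width. Given a weighted graph within this bound, an integer $2\le k\le n$ and $0<\eps\le1/2$, a feasible solution within a factor $1+\eps$ of the optimum can be found deterministically\\
{\rm(i)} for $\iota^M_k$ and $\iota^m_k$, in time $(|I|/\eps)^{O(1)}$;\\
{\rm(ii)} for $\tilde\iota^m_k$, in time $(1/\eps)^{O(1/\eps)}|I|^{O(1)}$;\\
{\rm(iii)} for $\tilde\iota^M_k$, in time $n^{(1/\eps)^{O(1)}}|I|^{O(1)}$.
\end{thm}

Together with Theorem~\ref{A} and our lower bounds, this gives the following classification for weighted trees.
\begin{center}
\begin{tabular}{c|l|l}
parameter&admits&does not admit\\ \hline
$\iota^M_k$&exact polynomial algorithm \cite{DJ,DJS}&\\
$\iota^m_k$&FPTAS&exact polynomial algorithm, unless $P=NP$ \cite{DJ}\\
$\tilde\iota^m_k$&EPTAS&FPTAS, unless $P=NP$ (Theorem~\ref{HMEAN})\\
$\tilde\iota^M_k$&PTAS&EPTAS, unless $FPT=W[1]$ (Theorem~\ref{HMAX})
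\end{tabular}
\end{center}

The difficulty with partitions is that the optimal parts may be disconnected. One has to cut the graph into pieces and also pack the pieces into parts. In Section~\ref{S2} we show how to cut a graph into pieces with approximately prescribed statistics. In Section~\ref{S3} we show which statistics suffice for the packing, and prove Theorem~\ref{MAIN}.

In Section~\ref{S4} we compute both normalized cuts of a tree with $n^{O(k)}$ operations. For $\tilde\iota^M_k$ this improves the bound $n^{O(k^2)}$ of \cite{DJ}. For $\tilde\iota^m_k$, polynomial solvability for fixed $k$ is posed as an open problem in \cite{DJ}.\footnote{A table in \cite{ADF} lists this case as polynomial with a reference to \cite{DJ}. We refer throughout to the 2010 arXiv version of \cite{DJ}, and know of no earlier proof.}

Section~\ref{S5} contains the lower bounds. In particular, NCP$^m$ is $NP$-complete for unweighted trees, which answers another question of \cite{DJ}.

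\section{A Basic Covering Theorem}\label{S2}
\begin{defin}
A {\it tag} $t$ has a cost vector $a(t)\in\mathbb Q^D$ and a condition $Q_t(w,c)$. The condition is a system of linear inequalities that stays true when $w$ increases or $c$ decreases. Some tags are declared to be {\it leading}. A {\it tagged decomposition} $x$ of $G$ is a partition of $V$ into {\it pieces}, each carrying a tag. Pieces with leading tags are {\it leaders}. We write $a(x)$ for the sum of the cost vectors over all pieces, and $\bar a(x)$ for the sum of their coordinatewise absolute values.

The decomposition is {\it valid} if every piece $P$ is connected and its tag $t$ satisfies $Q_t(\omega(P),c(P))$. It is {\it nearly valid} if every piece, connected or not, satisfies $Q_t\big((1+\eps)\omega(P),\,c(P)/(1+\eps)\big)$.
\end{defin}

\begin{thm}\label{COVER}
Fix a bound on the tree-width. Given $G$, a finite set of tags, $0<\eps<1$, an integer $\ell\le n$ and integers $\beta_1,\dots,\beta_D\ge2$, one can compute a list of nearly valid tagged decompositions with exactly $\ell$ leaders that has the following property. For every valid $x$ with $\ell$ leaders and $\bar a(x)\le\beta$, some $y$ in the list satisfies $\|a(y)-a(x)\|_\infty<1$. The running time is polynomial in the length of the input, $1/\eps$ and $\prod_j\beta_j$.
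\end{thm}

We shall need $D=\Theta(\log n)$. Simply rounding the costs to multiples of $1/n$ would put a factor $n^{O(D)}$ into the running time, so a different argument is required. We give it in an abstract setting.

A {\it labelling system} consists of a tree $R$ with $r$ nodes and maximum degree at most $3$, a list of {\it options} at each node, a set of {\it compatible} pairs of options for each edge, and a cost $a(o)\in\mathbb Q^D$ for each option $o$. A {\it labelling} of a subtree chooses an option at each of its nodes, compatibly along its edges. For a labelling $y$, the sums $a(y)$ and $\bar a(y)$ are defined as above.

\begin{lem}\label{LABEL}
Given a labelling system and integers $\beta_j\ge2$, one can compute a list of labellings of $R$ such that for every labelling $x$ of $R$ with $\bar a(x)\le\beta$, some $y$ in the list satisfies $\|a(y)-a(x)\|_\infty<1$. The running time is polynomial in the size of the system and $\Pi:=\prod_j\beta_j$.
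\end{lem}

The proof uses a balanced decomposition as in \cite{VSBR}, a sequential exchange in the spirit of the recursive greedy method \cite{CP}, and a barrier potential of the kind used in \cite{BSS}. For dynamic programs with many more side constraints and larger violations, see \cite{BLR}.

\begin{proof}
Replacing $a$ by $(2a,-2a)$ and $\beta$ by $(2\beta,2\beta)$ raises $\Pi$ to at most $\Pi^4$. Hence it is enough to guarantee $a_j(y)<a_j(x)+2$ for all $j$. We may assume that $r\ge2$. For $s\in\mathbb R^D$ put $\Phi(s):=\sum_j1/s_j$ if all $s_j$ are positive, and $\Phi(s):=\infty$ otherwise.

\step{1}{Masses and clusters.}
Give each option the {\it mass}
\[\mu(o):=\frac1{2r}\Big(1+\Big\lfloor\frac rD\sum_j\frac{|a_j(o)|}{\beta_j}\Big\rfloor\Big),\]
and extend $\mu$ additively to labellings. Then $\bar a(x)\le\beta$ implies $\mu(x)\le1$, and every labelling $y$ of a subtree satisfies
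\begin{equation}\label{mass}
\sum_j\bar a_j(y)/\beta_j\le2D\mu(y).
\end{equation}
A {\it portal} of a subtree $C$ is a node of $C$ with a neighbour outside $C$. A {\it cluster} is a subtree with at most two portals. There are polynomially many clusters. Two labellings of a cluster are {\it similar} if they have equal mass and agree at the portals.

For any positive masses on its nodes, a cluster $C$ with at least two nodes splits into at most seven smaller clusters, each of which is a single node or has at most half of the mass. To see this, take a node $v$ whose removal leaves components of at most half of the mass. Take nodes $p,q\in C$ such that $\{p,q\}$ contains the portals, and let $v'$ be the median of $p,q,v$. Use $\{v\}$, $\{v'\}$ and the at most five components of $C\setminus\{v,v'\}$. Since $v'$ separates $p,q,v$ from one another, each component has at most two portals.

\step{2}{The algorithm.}
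Put $\lambda_i:=\sum_{0\le i'<i}(2/3)^{i'}$. Let $\mathcal B$ be the set of all vectors $b=(p_j/q_j-\lambda_i)_{j=1}^D$, where
\[0\le i\le\log_2(2r),\qquad p_j\in\mathbb Z,\quad q_j\in\mathbb Z^+,\qquad\prod_j(|p_j|+1)q_j\le\Pi^{c_0}.\]
The absolute constant $c_0$ is fixed in Step 4. Since $\sum_{p\in\mathbb Z,\,q\ge1}((|p|+1)q)^{-2}<4$, there are at most $4^D\Pi^{2c_0}\le\Pi^{2c_0+2}$ choices for the fractions. So $\mathcal B$ can be listed in the allowed time.

We compute a list $\mathcal L(C)$ for every cluster, in order of size. For a single node it consists of all options. For a larger $C$, a {\it candidate} is a labelling of $C$ of mass at most $1$ obtained by splitting $C$ into at most seven smaller clusters and taking one member from each of their lists. For each similarity class of candidates and each $b\in\mathcal B$, put into $\mathcal L(C)$ one candidate $y$ of that class minimizing $\Phi(b-a(y))$. All lists have polynomial size. The output is $\mathcal L(R)$.

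\step{3}{An exchange argument.}
Fix $x$ with $\bar a(x)\le\beta$, and write $x_C$ for its restriction to $C$. Split $R$ recursively as in Step 1, using the masses of $x$. A cluster $C$ at depth $i$ with at least two nodes has $\mu(x_C)\le2^{-i}$, so $i\le\log_2(2r)$.

For the analysis we define a recursive procedure. It receives such a cluster $C$ and a vector $b=(p_j/q_j-\lambda_i)_j$ with $b-a(x_C)>0$. It returns a labelling $y_C\in\mathcal L(C)$, similar to $x_C$, with
\begin{equation}\label{inv}
\Phi(b-a(y_C))\le\Phi(b-a(x_C))+D\mu(x_C)(4/5)^i.
\end{equation}
The first call has $C=R$ and $b_j=\lceil a_j(x)\rceil+1$. Then (\ref{inv}) gives $a_j(y_R)<b_j<a_j(x)+2$, as required.

The procedure starts with $z:=x_C$ and treats in turn the children $C'$ of $C$ that have at least two nodes. When $C'$ is reached, $z$ agrees with $x$ on $C'$, and $s:=b-a(z)$ is positive. Put
\[\gamma_i:=\frac{(4/5)^i}{120},\qquad\tau_j:=\frac{\gamma_i\min(1,s_j)^3}{\beta_j}.\]
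We choose a vector $b'$ such that
\begin{equation}\label{gap}
b'-a(x_{C'})=s-e,\qquad\text{where }0\le e_j\le\tau_j\text{ for all }j.
\end{equation}
If $\bar a_j(z)\le(2/3)^i$ and $2(2/3)^i\le\tau_j$, keep the old fraction and set $b'_j:=p_j/q_j-\lambda_{i+1}$. Then $e_j=(2/3)^i-(a_j(z)-a_j(x_{C'}))$ lies in $[0,2(2/3)^i]$, as needed. Otherwise we {\it reset} coordinate $j$: we take $q'_j:=\lceil1/\tau_j\rceil$ and choose $p'_j$ so that $b'_j:=p'_j/q'_j-\lambda_{i+1}$ satisfies (\ref{gap}). Now call the procedure for $(C',b')$, and replace $x_{C'}$ in $z$ by the result $y_{C'}$. By similarity, $z$ remains a labelling similar to $x_C$.

Let $\Delta:=a(x_{C'})-a(y_{C'})$, so that $s$ changes to $s+\Delta$. The recursive call gives
\[\Phi(s-e+\Delta)-\Phi(s-e)\le D\mu(x_{C'})(4/5)^{i+1}.\]
The function $f_j(t):=1/(t-e_j)-1/t$ is convex for $t>e_j$. Since $e_j\le s_j/2$, we have $|f_j'(s_j)|\le6e_j/s_j^3\le6\gamma_i/\beta_j$. Also $\sum_j|\Delta_j|/\beta_j\le4D\mu(x_{C'})$ by (\ref{mass}). Therefore
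\begin{align*}
\Phi(s+\Delta)-\Phi(s)&=\Phi(s-e+\Delta)-\Phi(s-e)-\sum_j\big(f_j(s_j+\Delta_j)-f_j(s_j)\big)\\
&\le D\mu(x_{C'})\big((4/5)^{i+1}+24\gamma_i\big)=D\mu(x_{C'})(4/5)^i.
\end{align*}
Summing over the children treated so far shows that $z$ satisfies (\ref{inv}) at all times. At the end $z$ is a candidate. Provided that $b\in\mathcal B$, the list $\mathcal L(C)$ contains a similar labelling that is at least as good for $b$, and the procedure returns it.

\step{4}{Every call has $b\in\mathcal B$.}
We argue by induction on the order in which the calls begin. Thus the estimates of Step 3 hold for all calls already completed. Consider a call at depth $l$. For $i<l$, let $z^i,s^i,\tau^i$ be the current values of $z,s,\tau$ in its ancestor at depth $i$.

Initially $\Phi(b-a(x))\le D$. The replacements at depth $i$ add at most $D(2/5)^i$ to the potential. Passing from $s$ to $s-e$ adds at most $\sum_j2e_j/s_j^2\le\gamma_iD$. Hence $\Phi(s^i)\le D(1+5/3+1/24)<3D$ for all $i<l$. Define
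\[W_j:=\beta_j\Big(1+\sum_{i<l}\frac1{(i+1)^2}\Big(\frac{2^i\bar a_j(z^i)}{\beta_j}+\frac1{s^i_j}\Big)\Big)\ge2.\]
By (\ref{mass}), $\sum_jW_j/\beta_j\le D(1+5\pi^2/6)<10D$. The inequality of arithmetic and geometric means gives $\prod_jW_j\le10^D\Pi\le\Pi^5$. The definition of $W_j$ also gives
\[\bar a_j(z^i)\le(i+1)^22^{-i}W_j,\qquad1/\tau^i_j\le120(5/4)^i(i+1)^6W_j^4.\]
If coordinate $j$ is reset at depth $i$, it follows that
\[(4/3)^i<(i+1)^2W_j\qquad\text{or}\qquad(6/5)^i<240(i+1)^6W_j^4.\]
In both cases $i=O(\log W_j)$, so the new denominator is $W_j^{O(1)}$. A coordinate that is never reset has denominator $1$. Moreover, $b_j$ changes by at most $\bar a_j(z^i)+\gamma_i$ at depth $i$, so $|b_j|=O(W_j)$ throughout. Consequently $(|p_j|+1)q_j\le W_j^{c_1}$ for an absolute constant $c_1$, and $b\in\mathcal B$ for $c_0:=5c_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{COVER}]
Compute a nice tree decomposition of bounded width with $r=O(n)$ nodes and empty root and leaf bags, in which every edge is introduced exactly once \cite[Chapter~7]{CYG}. We round geometrically, as in \cite{LAM}. Let $\Gamma$ consist of $0$ and the powers of $\zeta:=1+\eps/(2r)$ between $1$ and $4(\omega(V)+c(E))$.

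A {\it state} consists of a partition of a bag into classes, a pair $(p,q)\in\Gamma^2$ for each class, and a counter in $\{0,\dots,\ell\}$. The counter is $0$ at the leaves and must be $\ell$ at the root. The transitions are as follows.
\begin{itemize}
\item An introduced vertex joins a class, or starts a new class with the pair $(0,0)$.
\item An introduced edge between two different classes adds its weight to the entry $q$ of both.
\item At a join node the two partitions must agree, and the pairs and counters are added.
\item A forgotten vertex adds its weight to the entry $p$ of its class. If the class becomes empty, we choose a tag $t$ satisfying $Q_t((1+\eps)p,q/(1+\eps))$, pay $a(t)$, and increase the counter by one if $t$ is leading.
\end{itemize}
After each addition, $p$ is rounded down and $q$ is rounded up to $\Gamma$. Take the transitions as options, compatible when they agree on their common state. This is a labelling system of polynomial size.

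In a labelling, the classes generate a partition of $V$ whose trace on each bag is the chosen one. Each piece $P$ receives exactly one tag. Since $\zeta^r\le1+\eps$, at that moment
\[p\le\omega(P)\le(1+\eps)p,\qquad c(P)\le q\le(1+\eps)c(P).\]
Thus every labelling gives a nearly valid decomposition with $\ell$ leaders and the same cost. Conversely, the bags meeting a connected set form a subtree, so the same inequalities show that every valid decomposition with $\ell$ leaders comes from a labelling with the same $a$ and $\bar a$. Now apply Lemma~\ref{LABEL}.
\end{proof}

\section{Approximation Schemes}\label{S3}
In this section we prove Theorem~\ref{MAIN}. It suffices to obtain the factor $1+O(\eps)$ when $1/\eps$ is an integer and $\eps\le1/16$. We use repeatedly that $c$ is subadditive, and additive over the connected components of a set. In particular, every set $A$ has a component $P$ with $\phi(P)\le\phi(A)$. For the mean normalized cut, we first show that few parts need to be disconnected.

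\begin{lem}\label{FEW}
Let $S:=k\,\tilde\iota^m_k(G)$. There are a $k$-partition $\{B_i\}_1^k$ with $\sum_i\phi(B_i)\le(1+2\eps)S$ and an integer $1\le q\le1+1/\eps$ such that $B_{q+1},\dots,B_k$ are connected, and the weights of $B_2,\dots,B_q$ are within a factor $1/\eps$ of one another.
\end{lem}
\begin{proof}
Take a minimizing partition $\{A_i\}_1^k$ in which $A_1$ is heaviest. Let $J$ be the set of $i\ne1$ with $\omega(A_i)\le\eps\,\omega(A_1)$ or $\phi(A_i)\le\eps S$. At most $1+1/\eps$ indices lie outside $J$. For $i\in J$, let $B_i$ be a component of $A_i$ with $\phi(B_i)\le\phi(A_i)$, and put $U_i:=A_i\setminus B_i$. Let $B_1:=A_1\cup\bigcup_{i\in J}U_i$, and keep the other parts. From
\[c(U_i)=\phi(B_i)\,\omega(U_i)+\big(\phi(A_i)-\phi(B_i)\big)\omega(A_i)\]
and $\omega(A_i)\le\omega(B_1)$ we get
\[\phi(B_1)\le\phi(A_1)+\sum_{i\in J}\big(\phi(A_i)-\phi(B_i)\big)+\sum_{i\in J}\phi(A_i)\frac{\omega(U_i)}{\omega(B_1)}.\]
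In the last sum, the indices with $\omega(A_i)\le\eps\,\omega(A_1)$ contribute at most $\eps S$. So do those with $\phi(A_i)\le\eps S$, since $\sum_i\omega(U_i)\le\omega(B_1)$. Renumber the parts so that the indices outside $J$ come first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MAIN}(i) and (ii)]
We begin with (ii). For the partition of Lemma~\ref{FEW}, guess $q$ and powers of two $\bar S,W_1,\dots,W_q$ such that
\[\bar S/2<\sum_i\phi(B_i)\le\bar S,\qquad W_j\le\omega(B_j)<2W_j.\]
There are $(1/\eps)^{O(1/\eps)}|I|^{O(1)}$ guesses. We use two kinds of tags.
\begin{itemize}
\item For each multiple $\rho\in[0,2\bar S]$ of $\eps\bar S/k$, there is a leading tag with the condition $c\le\rho w$.
\item For each $j\le q$, each multiple $p\in[0,2W_j]$ of $\eps W_j/n$ and each multiple $p'\in[0,3W_j\bar S]$ of $\eps W_j\bar S/(nq)$, there is a non-leading tag of index $j$ with the conditions $w\ge p$ and $c\le p'$.
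\end{itemize}
There are $2q+1$ coordinates. They record $\sum\rho$ in units of $\eps\bar S$, and for each index $j$ the sums $\sum p$ and $\sum p'$ in units of $\eps W_j$ and $\eps W_j\bar S/q$, respectively.

Give $B_{q+1},\dots,B_k$ their tightest leading tags, and give the components of $B_j$, $j\le q$, their tightest tags of index $j$. This is a valid decomposition with $k-q$ leaders, and all its coordinates are $O(\eps^{-2})$. In the stated time, Theorem~\ref{COVER} lists a nearly valid decomposition with $k-q$ leaders such that $\sum\rho\le\sum_{i>q}\phi(B_i)+2\eps\bar S$ and, for each index $j$,
\[\sum p\ge(1-2\eps)\,\omega(B_j)>0,\qquad\sum p'\le c(B_j)+2\eps W_j\bar S/q.\]
Let each leader be a part, and unite the pieces of each index into one part. This is a $k$-partition whose sum of ratios is at most
\[\frac{(1+\eps)^2}{1-2\eps}\Big(\sum_i\phi(B_i)+4\eps\bar S\Big)=(1+O(\eps))S.\]
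We output the best $k$-partition obtained from all guesses and all listed decompositions.

For (i), replacing each part by its best component gives a minimizing subpartition with connected parts \cite[Lemma~2]{DJ}. We ask for $k$ leaders and output them. The other pieces get a non-leading tag with zero cost and no condition. For $\iota^m_k$, guess $\bar S$ and use the leading tags above, with one coordinate of size $O(1/\eps)$. For $\iota^M_k$, use one leading tag of zero cost with the condition $c\le Nw$, and try the powers $N$ of $1+\eps$ in $[1/\omega(V),2c(E)]$.
\end{proof}

For the max normalized cut, we describe the parts by rounded types, as is done for machines of different speeds in \cite{HS} and for balanced partitions of trees in \cite{FF}. Here logarithmically many scales matter. The main point is that the statistics at one scale may have an error proportional to the number of much heavier parts, which makes the product in Theorem~\ref{COVER} telescope. The following result limits the number of types.

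\begin{alphthm}[\cite{ES}]\label{ESH}
Let $X\subset\mathbb Z^d$ be a finite set of vectors with entries of absolute value at most $M$, where $M\ge1$. Every nonnegative integer combination of $X$ is such a combination of at most $2d\log_2(4dM)$ members of $X$.
\end{alphthm}

\begin{proof}[Proof of Theorem~\ref{MAIN}(iii)]
Suppose that a $k$-partition $\pi$ has $\phi(A)\le N$ for all its parts. Given $N$, we shall find a $k$-partition with all ratios at most $(1+\eps)^3N$. Trying the powers of $1+\eps$ for $N$ then proves the result.

\step{1}{Levels and types.}
Put
\[\sigma(P):=(1+\eps)N\omega(P)-c(P),\qquad u_g:=\eps^gN\omega(V),\qquad\theta_g:=\eps^3u_g,\qquad h:=4\eps^{-3}.\]
A part $A$ of $\pi$ has {\it level} $g\ge0$ if $u_{g+1}<N\omega(A)\le u_g$. Its components $P$ then satisfy
\begin{equation}\label{surplus}
\sum_P\sigma(P)\ge\eps N\omega(A)\ge16\theta_g,\qquad\sum_P|\sigma(P)|\le3u_g.
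\end{equation}
In every part choose a component with $\phi(P)\le N$ as its leader. A leader has $\sigma(P)\ge0$. Let $g^*=O(\log n)$ be the least integer with $\eps^{g^*+1}\le\eps^3/n^2$. For $g\le g^*$, let $n_g$ be the number of parts of level $g$, and put $N_g:=n_0+\dots+n_g$. For $g<0$ put $N_g:=0$.

A {\it type} of level $g$ is a sequence $\kappa=(\kappa^+,\kappa^-;\kappa_1,\dots,\kappa_t)$ with $1\le t\le h-2$, whose entries are multiples of $\theta_g/h$ in $[-4u_g,4u_g]$. We require that $\kappa^-\le0\le\kappa^+$, that $\kappa_1\ge0$, and that the entries sum to at least $14\theta_g$. Each entry has at most $2h^2+1$ possible values. With $\kappa_0:=\kappa^++\kappa^--2\theta_g$ we have
\begin{equation}\label{type}
\kappa_0+\kappa_1+\dots+\kappa_t\ge12\theta_g.
\end{equation}

Consider a part of level $g\le g^*$. Its leader and its components with $|\sigma(P)|>\theta_g$ are called {\it major}. There are at most $3\eps^{-3}+1\le h-2$ of them. The other components are {\it minor}. The {\it value} of a component is $\sigma(P)$ rounded down to a multiple of $\theta_g/h$ if it is major, and of $\theta_g/n$ if it is minor. Let $\kappa_1,\dots,\kappa_t$ be the major values, with the leader first. Let $\kappa^+$ and $\kappa^-$ be the sums of the nonnegative and of the negative minor values, rounded down to multiples of $\theta_g/h$. The roundings lose at most $2\theta_g$ in total, so (\ref{surplus}) shows that this is a type.

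Encode a type by an integer vector of dimension $d:=4h^2+4$. The vector records $\kappa^+$ and $\kappa^-$ in units of $\theta_g/h$. For each possible value $v$, it also records whether $\kappa_1=v$ and the number of $i\ge2$ with $\kappa_i=v$. Apply Theorem~\ref{ESH} to the sum of these vectors over the parts of level $g$. We obtain a set $\mathcal T_g$ of at most $K:=\lceil2d\log_2(4dh^2)\rceil$ types, with multiplicities $n_\kappa\ge1$, having the same sum. In particular $\sum_\kappa n_\kappa=n_g$.

Hence the major components of level $g$ can be assigned to the pairs $(\kappa,i)$, where $\kappa\in\mathcal T_g$ and $i\ge1$, so that $(\kappa,i)$ gets exactly $n_\kappa$ components of value $\kappa_i$, and the leaders are those with $i=1$. The minor values have absolute value at most $\theta_g$. Distributing them greedily among the types, we can give each $\kappa$ nonnegative values of total at least $n_\kappa\kappa^+-\theta_g$, and negative values of total at least $n_\kappa\kappa^--\theta_g$. Thus all minor components are assigned to types, and $\kappa$ gets total value at least $n_\kappa\kappa_0$.

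\step{2}{Finding the pieces.}
Let $M_g$ be the least of the numbers $1,2,4,\dots$ that exceeds $N_g$. The algorithm guesses the sets $\mathcal T_g$ and the nondecreasing sequence $M_0,\dots,M_{g^*}$. There are $n^{(1/\eps)^{O(1)}}$ guesses. Put
\[\delta_g:=\frac{M_{g-3}}{4hK},\qquad d_g:=\lfloor\delta_g\rfloor.\]
If $N_{g-3}=0$ then $d_g=0$, and otherwise $M_{g-3}\le2N_{g-3}$. Hence
\begin{equation}\label{tol}
2hKd_g\le N_{g-3}.
\end{equation}
Each tag has a value $v$ and the condition $(1+\eps)Nw-c\ge v$. The tags are as follows.
\begin{itemize}
\item For $\kappa\in\mathcal T_g$ and $i\ge1$, there is a major tag $(\kappa,i)$ of value $\kappa_i$, which is leading if $i=1$. It costs $1/\delta_g$ in the coordinate $(\kappa,i)$.
\item For $\kappa\in\mathcal T_g$ and each multiple $v\in[-\theta_g,\theta_g]$ of $\theta_g/n$, there is a minor tag of type $\kappa$ and value $v$. It costs $v/(\delta_g\theta_g)$ in the coordinate $(\kappa,0)$.
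\item For the parts of level above $g^*$, there are a leading tag of value $0$ and a non-leading {\it dust} tag of value $-u_{g^*+1}$. Both have zero cost.
\end{itemize}
By Step 1, the components of the parts of $\pi$ form a valid decomposition $x$ with $k$ leaders. By (\ref{surplus}), each coordinate of $\bar a(x)$ at level $g$ is at most $hn_g/\delta_g\le4h^2KM_g/M_{g-3}$. Take the last number as the corresponding $\beta_j$. There are at most $hK$ coordinates per level, so
\[\prod_j\beta_j\le\Big((4h^2K)^{g^*+1}(2n)^3\Big)^{hK}=n^{(1/\eps)^{O(1)}}.\]
Thus Theorem~\ref{COVER} lists, in the stated time, a nearly valid decomposition $y$ with $k$ leaders such that, for every $\kappa\in\mathcal T_g$, the integer $\nu=n_\kappa$ has the following properties.
\begin{itemize}
\item[(a)] For each $i\ge1$, the number of pieces with tag $(\kappa,i)$ differs from $\nu$ by at most $d_g$.
\item[(b)] The minor pieces of type $\kappa$ have total value at least $\nu\kappa_0-\delta_g\theta_g$.
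\end{itemize}
By near validity, a union $A$ of pieces of $y$ with nonnegative total value has $\phi(A)\le(1+\eps)^3N$. It remains to arrange all pieces into such unions, with one leader in each. The algorithm attempts the next two steps for every guess and every listed decomposition, and checks the result.

\step{3}{Forming groups.}
For each $\kappa\in\mathcal T_g$, find any integer $\nu\in[1,n]$ satisfying (a) and (b). Then $\nu\ge n_\kappa-2d_g$. Split the minor pieces of type $\kappa$ into $\max(\nu,\lceil\delta_g\rceil)$ possibly empty {\it packets}. To do so, put each nonnegative value into a packet of least total value, and each negative value into one of greatest total value. The totals then differ by at most $\theta_g$. By (b), every packet has value at least $\min(\kappa_0,0)-2\theta_g\ge-5u_g$. If $\nu>d_g$, there are exactly $\nu$ packets, each of value at least $\kappa_0-2\theta_g$.

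Form $\max(0,\nu-d_g)$ {\it groups} of level $g$, each consisting of one packet and one piece of each tag $(\kappa,i)$. This is possible by (a). By (\ref{type}), each group has value at least $10\theta_g$. Every leader that is in no group becomes a part by itself. Its value is nonnegative.

Call the unused packets and the unused non-leading major pieces {\it leftovers}. For each type there are at most $2d_g$ unused packets, and at most $2d_g$ unused pieces of each major tag. By (\ref{tol}), level $g$ has at most $N_{g-3}$ leftovers. Each has value at least $-5u_g$.

\step{4}{Absorbing the leftovers.}
Let $f_g$ be the number of groups of level $g$. Then $f_g\ge n_g-3Kd_g\ge n_g-N_{g-1}$. Put $F_g:=\sum_{g'\le g}2^{g-g'}f_{g'}$. By induction,
\[F_g=2F_{g-1}+f_g\ge2N_{g-1}+n_g-N_{g-1}=N_g.\]
So the leftovers of level $g$ can be added to groups of levels $g'\le g-3$, with at most $2^{g-3-g'}$ of them going to each group of level $g'$. Over all $g$, such a group loses a value of at most
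\[\sum_{g\ge g'+3}2^{g-3-g'}\cdot5u_g=\frac{5\theta_{g'}}{1-2\eps}\le6\theta_{g'}.\]
Finally, let $g_0$ be the level of the heaviest part of $\pi$. Then $u_{g_0}\ge u_0/n$, so $g_0\le g^*$. Also $d_{g_0}=0$, so there is a group of level $g_0$. Add all the dust to it, at a loss of at most $nu_{g^*+1}\le\theta_{g_0}$.

Every group still has nonnegative value and exactly one leader, and every piece is used. Since $y$ has $k$ leaders, we have the required $k$-partition.
\end{proof}

\section{Exact Algorithms for Fixed $k$}\label{S4}
\begin{thm}\label{FIXED}
For a weighted tree $T$, both $\tilde\iota^m_k(T)$ and $\tilde\iota^M_k(T)$ can be computed with $n^{O(k)}$ arithmetic operations.
\end{thm}

As in \cite{DJ}, we bound the number of cut edges in some minimizer. In this section the {\it pieces} of a partition are the components of its parts. Contracting them gives the {\it quotient tree}. A piece is {\it thin} if its degree in this tree is at most two.

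We use the following move from \cite{DJ}. Let $P$ be a thin piece of a part $B\ne P$, and let $A$ be the part across a heaviest edge leaving $P$. Then $c(A\cup P)\le c(A)$, so $\phi(A\cup P)<\phi(A)$. If $\phi(P)\ge\phi(B)$, then also $\phi(B\setminus P)\le\phi(B)$. In that case, moving $P$ to $A$ raises no ratio, lowers their sum, and reduces the number of pieces.

\begin{lem}\label{LMEAN}
Every minimizing partition for $\tilde\iota^m_k(T)$ cuts fewer than $12k$ edges.
\end{lem}
\begin{proof}
Let $S$ be the minimum sum of ratios, and let $B^*$ be a part of largest ratio.

First, each part $B\ne B^*$ has at most one thin piece. Otherwise it has a thin piece $P$ with $\omega(P)\le\omega(B)/2$, and $\phi(P)<\phi(B)$ by the move above. The set $U:=(B\setminus P)\cup B^*$ is heavier than $P$, and
\[c(U)\le c(B)-c(P)+c(B^*)\le\phi(B^*)\,\omega(U)+\big(\phi(B)-\phi(P)\big)\omega(P).\]
Thus $\phi(P)+\phi(U)<\phi(B)+\phi(B^*)$, a contradiction.

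Next, let $P\ne B^*$ be a piece of $B^*$ that is a leaf of the quotient tree, and let $A$ be the adjacent part. We claim that $\omega(P)>\omega(A)$. Put $U:=B^*\setminus P$, and write $p,u,a$ for the weights of $P,U,A$. Also put $c':=c(A)-c(P)=c(A\cup P)>0$. The pairs $(B^*,A)$, $(U,A\cup P)$ and $(P,A\cup U)$ have the respective sums of ratios
\[F=\frac{c(P)+c(U)}{p+u}+\frac{c(P)+c'}a,\qquad F_1=\frac{c(U)}u+\frac{c'}{a+p},\qquad F_2\le\frac{c(P)}p+\frac{c(P)+c'+c(U)}{a+u}.\]
If $p\le a$, then $\alpha:=\frac{p(a+u)}{a(p+u)}$ lies in $(0,1]$. In the resulting bound for $(1-\alpha)F_1+\alpha F_2$, the coefficients of $c(P)$ and $c(U)$ equal those in $F$, and the coefficient of $c'$ is less than $1/a$. So $\min(F_1,F_2)<F$, and this contradiction proves the claim.

By the claim, $\phi(P)<c(P)/\omega(A)$. Hence the ratios of all such leaves sum to less than $S$. If there were at least $2k$ of them, then some $k$ of them, $P_1,\dots,P_k$, would have ratios summing to less than $S/2$. Let $P_k$ be the heaviest of these, and take $P_1,\dots,P_{k-1}$ and the rest of the tree as parts. The last part contains $P_k$, so its ratio is at most $\sum_{i<k}c(P_i)/\omega(P_k)\le\sum_{i<k}\phi(P_i)$. The total is less than $S$, which is impossible.

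We have shown that there are at most $k-1$ thin pieces outside $B^*$, and at most $2k-1$ leaves in $B^*$. Hence at most $3k-4$ pieces have degree three or more. These are at most $6k-6$ pieces in all. The remaining pieces lie in $B^*$ and have degree two. They are pairwise nonadjacent, so they subdivide distinct edges of a tree on the other pieces. Thus there are fewer than $12k$ pieces.
\end{proof}

\begin{lem}\label{LMAX}
Some minimizing partition for $\tilde\iota^M_k(T)$ cuts fewer than $4k$ edges.
\end{lem}
\begin{proof}
Let $N:=\tilde\iota^M_k(T)$, and take a minimizer with the fewest pieces. By the move above, every thin piece has ratio at most $N$. If there are at most $2k-3$ thin pieces, the quotient tree has fewer than $4k$ vertices. Otherwise, take the $k-1$ lightest thin pieces $P_i$ and the rest $U$ of the tree as parts. Then $c(U)\le\sum_ic(P_i)\le N\sum_i\omega(P_i)\le N\omega(U)$. This is a minimizer cutting at most $2k-2$ edges.
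\end{proof}

\begin{proof}[Proof of Theorem~\ref{FIXED}]
For every set of fewer than $12k$ edges, delete these edges and try all distributions of the resulting components into $k$ nonempty parts. There are at most $(nk)^{12k}=n^{O(k)}$ cases. By Lemmas~\ref{LMEAN} and~\ref{LMAX}, they include a minimizer for each parameter.
\end{proof}

\section{Hardness Results for Unweighted Trees}\label{S5}
Both reductions construct a tree with unit edge weights whose vertices are divided into $k$ {\it terminals} and an independent set of {\it jobs}. An {\it assignment} is a $k$-partition with one terminal $t$ in each part $A_t$. Say that a job $y$ {\it costs} $\deg y-2$ at an adjacent terminal, and $\deg y$ at any other terminal. Then
\begin{equation}\label{load}
c(A_t)=\deg t+C_t,
\end{equation}
where $C_t$ is the total cost of the jobs in $A_t$. A related view of cuts in trees as schedules appears in \cite{ST}.

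Prescribed degrees are reached by attaching new pendant terminals, called {\it fillers}. Each construction gives a forest with a filler in every component. We make it a tree by choosing one filler in each component and joining these fillers by a path.

The vertex weights will be polynomially bounded, and we remove them by the unitarization of \cite{DJ}. Attach $\omega(v)-1$ new leaves to each vertex $v$, and give all vertices weight one. Consider a $k$-partition of the new tree with all ratios below $1$. No leaf is a part by itself, and moving a new leaf to the part of its neighbour lowers both ratios involved. So the partition can be turned into a partition of the weighted tree without raising any ratio. Conversely, every partition of the weighted tree extends with the same ratios. All thresholds below are less than $1$, so it suffices to analyse the weighted trees.

\begin{thm}\label{HMEAN}
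The problem {\rm NCP}$^m$ is $NP$-complete for unweighted trees. Unless $P=NP$, the parameter $\tilde\iota^m_k$ has no {\rm FPTAS} on these trees.
\end{thm}
\begin{proof}
Membership in $NP$ is clear. We reduce from the following $NP$-complete problem (see \cite{BK}).
\prob{CUBIC MAX CUT}{A $3$-regular graph $H$ on $\{1,\dots,m\}$ and a positive integer $s\le|E(H)|$.}{Does $H$ have a cut with at least $s$ edges?}

\step{1}{The tree.}
For each vertex $i$ of $H$, take a terminal $h_i$, called a {\it hub}. For each edge $e=ij$, take a path
\[y_{i,e},\ t_{i,e},\ y_e,\ t_{j,e},\ y_{j,e}\]
of three jobs and two terminals, called {\it relays}. The {\it index} $i(y)$ is $i$ for the job $y_{i,e}$, and $0$ for $y_e$. There are $J:=9m/2$ jobs. Put $L:=mJ^2+1$ and $K:=2(L+m)J^2$. Each job $y$ has degree $6$ and weight $L+i(y)$. Each terminal has weight $a_tM-\alpha_t$, where $M$ is a large integer and the other numbers are as follows.
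\begin{center}
\begin{tabular}{c|c|c|c}
$t$&$a_t$&$\deg t$&$\alpha_t$\\ \hline
hub $h_j$&$3$&$18Kj$&$3KjL+3Kj^2/2$\\
relay $t_{j,e}$&$2$&$4Kj$&$KjL$\\
filler&$1$&at most $3$&$0$
\end{tabular}
\end{center}

\step{2}{Expansion of the objective.}
In an assignment, let $n_t$ and $w_t$ be the number and the total weight of the jobs in $A_t$. By (\ref{load}),
\begin{equation}\label{expand}
\sum_t\phi(A_t)=\frac{F_1}M+\frac{F_2}{M^2}+O\Big(\frac{m^{O(1)}}{M^3}\Big),
\end{equation}
uniformly over all assignments once $M$ exceeds a suitable polynomial in $m$, where
\[F_1:=\sum_t\frac{\deg t+C_t}{a_t},\qquad F_2:=\sum_t\frac{(\deg t+C_t)(\alpha_t-w_t)}{a_t^2}.\]
Both coefficients are independent of $M$ and polynomially bounded in $m$.

Call the assignment {\it admissible} if every job goes to a hub or an adjacent relay. A job placed in this way contributes $2$ to $F_1$, and any other job contributes at least $3$. So all admissible assignments have the same value $F_1=F_1^*$, and all others have $F_1\ge F_1^*+1$.

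In an admissible assignment $C_t=2a_tn_t$, and therefore
\[F_2=\sum_t\frac{\alpha_t\deg t}{a_t^2}+\sum_t\ \sum_{\text{jobs }y\in A_t}\frac{2a_t\alpha_t-\omega(y)\deg t}{a_t^2}-\sum_t\frac{2n_tw_t}{a_t}.\]
By the table, the term of $y$ in the double sum is $-Ki(y)^2$ at an adjacent relay, and $-Ki(y)^2+K(j-i(y))^2$ at $h_j$. Hence
\[F_2=F_2^0+K\sum_j\ \sum_{\text{jobs }y\in A_{h_j}}(j-i(y))^2-\sum_t\frac{2n_tw_t}{a_t},\]
where $F_2^0$ does not depend on the assignment. Put $\Psi:=\sum_t2n_t^2/a_t\le J^2$. The last sum in the display lies between $L\Psi$ and $(L+m)\Psi$.

Call an admissible assignment {\it proper} if each $h_j$ receives only jobs of index $j$. By the choice of $K$, an admissible assignment that is not proper has $F_2>F_2^0$. A proper one satisfies
\begin{equation}\label{proper}
F_2^0-L\Psi-(L-1)\le F_2\le F_2^0-L\Psi.
\end{equation}

\step{3}{Proper assignments and cuts.}
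In a proper assignment, let $z_{i,e}=1$ if $y_{i,e}$ goes to $h_i$, and $z_{i,e}=0$ if it goes to $t_{i,e}$. With the best placement of $y_e$, the two relays of $e=ij$ contribute $5$, $4$ or $1$ to $\Psi$ when $z_{i,e}+z_{j,e}$ is $0$, $1$ or $2$, respectively. Writing $n_i:=\sum_{e\ni i}z_{i,e}$, we obtain
\[\Psi=5|E(H)|-\frac23\sum_in_i(3-n_i)+\big|\{e=ij:\ z_{i,e}\ne z_{j,e}\}\big|.\]
If $n_i\in\{1,2\}$, changing one variable makes $n_i\in\{0,3\}$. This gains $4/3$ in the second term and loses at most $1$ in the third. So the maximum of $\Psi$ is $5|E(H)|$ plus the size of a maximum cut of $H$.

Put $F_2^*:=F_2^0-L(5|E(H)|+s)$. By (\ref{proper}), a positive instance has a proper assignment with $F_2\le F_2^*$. In a negative instance, every admissible assignment has $F_2\ge F_2^*+1$. Define
\[\Theta:=\frac{F_1^*}M+\frac{F_2^*+1/2}{M^2}.\]
A $k$-partition that is not an assignment has a part consisting of jobs, whose ratio is at least $1/(L+m)$. Let $M$ be a sufficiently large polynomial in $m$. Then $0<\Theta<1/2$. By (\ref{expand}), the minimum sum of ratios is at most $\Theta-1/(4M^2)$ in a positive instance, and exceeds $\Theta$ in a negative one. This proves $NP$-hardness, with threshold $\Theta/k$. An FPTAS with $\eps=1/(4M^2)$ would also distinguish the two cases in polynomial time.
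\end{proof}

\begin{thm}\label{HMAX}
Unless $FPT=W[1]$, the parameter $\tilde\iota^M_k$ has no {\rm EPTAS} on unweighted trees. Under the Exponential Time Hypothesis, it cannot be approximated on these trees within a factor $1+\eps$ in time $f(\eps)\,n^{o(\eps^{-1}/\log\eps^{-1})}$ for any computable $f$.
\end{thm}
\begin{proof}
We reduce from the following problem, which was used in \cite{JN} for the exact problem on graphs of growing tree-width.
\prob{UNARY BIN PACKING}{Positive integers $x_1,\dots,x_s$, $B$ and $d\ge2$, written in unary.}{Can the items $x_i$ be placed in $d$ bins of capacity $B$?}
\noindent
This problem is $W[1]$-hard with parameter $d$, and under the Exponential Time Hypothesis it has no algorithm with running time $f(d)|I|^{o(d/\log d)}$ \cite{JKMS}. After adding items of size one, we may assume that $X:=\sum_ix_i=dB$.

\step{1}{An assignment problem.}
We give every terminal a {\it capacity}, and call an assignment {\it feasible} if each $C_t$ is at most the capacity of $t$. Fillers have capacity $0$. For each item $i$, take a {\it root} terminal of capacity $d-1$. For each bin $j$, attach to this root a path
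\[y_1,\ t_1,\ y_2,\ t_2,\ \dots,\ y_{2x_i},\ t_{2x_i}\]
at its end $y_1$. The $y_l$ are jobs, called {\it links}. They have degree $3$ for odd $l$ and $4$ for even $l$, so they cost $1$ and $2$, respectively, at a neighbour. The terminal $t_l$ has {\it class} $j$ for odd $l$, and class $0$ for even $l$. A terminal of class $j\in\{0,\dots,d\}$ has capacity $\rho_j:=8d+4j$. Finally, add the following {\it free} jobs, adjacent only to fillers.
\begin{itemize}
\item For each $j\ge1$, there are $B$ free jobs of degree $\rho_j-1$ and $X-B$ of degree $\rho_j-2$.
\item There are $X$ free jobs of degree $\rho_0-2$, $(d-1)(X-s)$ of degree $\rho_0-1$, and $(d-1)s$ of degree $\rho_0$.
\end{itemize}

Given a packing, send each link to its neighbour farther from the root if it lies on the path of an item and its chosen bin. Send all other links towards the root. Each root is then full, and the free jobs fill the remaining capacities exactly. So there is a feasible assignment.

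Conversely, take a feasible assignment. All costs are positive, so no job goes to a filler, and each free job costs its degree. The total capacity minus the total cost of the free jobs is
\[s(d-1)+d(2X-B)+2X+(d-1)(X-s)=3dX.\]
This is the least possible total cost of the links. Hence each link goes to a neighbour, and each terminal is exactly full.

No free job fits at a root, and no two fit at one terminal. There are $2dX$ free jobs and $2dX$ terminals on the paths, so each of these terminals receives exactly one free job. Considering residues modulo $4$, no terminal on a path receives links of total cost $3$. That is, none receives two links.

For each item $i$, the root does not receive the first link of some path, say the path of bin $j(i)$. Then each link on this path goes away from the root. So its $x_i$ terminals of class $j(i)$ have link cost $1$, and each takes a free job of degree $\rho_{j(i)}-1$. There are only $B$ such jobs for each bin, so $i\mapsto j(i)$ is a packing.

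\step{2}{The weights.}
Let $b_t$ be the capacity of $t$ plus $\deg t$, so that $1\le b_t\le14d$. Let $Q$ be four times the number of vertices. Give each terminal the weight $Qb_t$ and each job the weight $1$, and put $\eps:=1/(56d)$. By (\ref{load}), a feasible assignment has all ratios at most $1/Q$.

Conversely, suppose that a $k$-partition has all ratios at most $(1+\eps)/Q$. A part with no terminal has ratio at least $4/Q$, so the partition is an assignment. Moreover, $c(A_t)\le(1+\eps)(b_t+1/4)<b_t+1$, so the assignment is feasible. Thus a $(1+\eps)$-approximation decides the packing instance. The tree has polynomial size, also after unitarization, and $1/\eps=56d$. Both claims follow.
\end{proof}

\section{Concluding Remarks}
Daneshgar and Javadi \cite{DJ} suggested that passing from subpartitions to partitions, or from the maximum to the mean, tends to make these problems harder. For approximation on trees, our results confirm the first tendency for both objectives. The second holds for subpartitions but is reversed for partitions, where the mean has an EPTAS and the maximum has none unless $FPT=W[1]$. The following questions are not settled here.
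\begin{itemize}
\item Can the exponent in Theorem~\ref{MAIN}(iii) be made nearly linear in $1/\eps$, to match Theorem~\ref{HMAX}?
\item Can the normalized cuts of a weighted tree be computed exactly in time $f(k)|I|^{O(1)}$?
\item Do the approximation schemes extend to planar graphs when $k$ is part of the input?
\end{itemize}

\end{document}
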